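\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Self-induced diffraction without a threshold: exact solitons on a thin nonlinear layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scattering of a plane wave by a $\delta$-layer with cubic nonlinearity is treated without the paraxial approximation. Transverse patterns on such a layer were previously obtained as asymptotic solutions near the onset of bistability. We prove that an attractive layer has exact self-diffracting states for every height of the potential and every incident amplitude. Each of its strictly stable uniform states carries line solitons, and any barrier supports an axisymmetric soliton under arbitrarily weak illumination. The cross sections are found explicitly; that of the axisymmetric soliton can approach the unitarity limit $4\pi/k^2$ while the layer becomes transparent. A repulsive well has patterns at low intensities and none at high ones, and the boundary is located within a factor of two.
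\end{abstract}

\maketitle

A uniformly driven nonlinear medium usually develops a pattern only when the drive is strong enough \cite{cross}. In this paper we show that the stationary states of a thin nonlinear layer do not follow this rule: an incident wave can be {\em diffracted by a pattern of its own making however weak it is}.

Self-induced diffraction on such a layer was predicted by Bulashenko, Kochelap, and Bonilla \cite{bkb}, following one-dimensional studies of multistability and instability \cite{malomed}. They expanded the equations about the two tricritical points, where three uniform states merge, and found wide solitons of the resulting amplitude equation. That derivation is formal and is confined to the vicinity of those points. Later rigorous work concerns scattering by localized nonlinear media \cite{cew}, Kerr slabs \cite{shestopalov}, and periodically structured screens \cite{ammari}, real solutions of the critical Helmholtz equation \cite{ey}, and the initial-value problem for a nonlinear surface \cite{chen}. We know of no proof that a uniform $\delta$-layer has a diffracting state at any value of its parameters.

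Here such states are constructed for {\em all} parameters of an attractive layer, and the repulsive layer is settled except for one explicit interval of intensities (Theorem 3). The solitons (Theorems 1 and 2) differ from those of Ref.~\cite{bkb}. They are much narrower than a wavelength, need no bistability, and rest on a stable background, whereas the background near the tricritical points turns out to be unstable.

The method comes from the theory of critical elliptic equations. The soliton core is the extremal of the Sobolev trace inequality \cite{escobar}, whose nondegeneracy is known \cite{dps}. Solutions created by a weak source were found for real variational problems by Rey and Tarantello \cite{rey}; for nonlocal gluing see Ref.~\cite{dls}. The use of closely spaced cores in place of a small parameter is borrowed from Refs.~\cite{wy,dmpp}. The present problem is complex-valued and radiates, and we use no variational structure. The width and phase of the core are fixed by a self-consistency condition like that for Foldy's point scatterers \cite{foldy}.

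Let a wave $ae^{ikz}$ fall on the potential $(A+B|\psi|^2)\delta(z)$. With all lengths in units of $1/k$ and $\psi$ in units of $a$,
\begin{equation}\label{nse}
-\Delta\psi+2(\alpha+\beta|\psi|^2)\,\delta(z)\,\psi=\psi ,
\end{equation}
where $\alpha=mA/\hbar^2k$ and $\beta=mBa^2/\hbar^2k\ne0$, as in Ref.~\cite{bkb}. Write ${\bf r}=(x,y)$ and $c({\bf r})=\psi({\bf r},0)$. The scattered field must consist of outgoing and evanescent waves, so $\psi=e^{iz}+e^{-|z|\Lambda}(c-1)$. Here $\Lambda$ multiplies a Fourier component with transverse wave number $p$ by
\[
\Lambda(p)=-i\sqrt{1-p^2}\quad(p\le1),\qquad \Lambda(p)=\sqrt{p^2-1}\quad(p\ge1).
\]
The jump of $\partial_z\psi$ reduces Eq.~(\ref{nse}) exactly to
\begin{equation}\label{screen}
\Lambda c+(\alpha+\beta|c|^2)c=-i .
\end{equation}

For a uniform solution $c_0$ put $\rho=|c_0|^2$ and $g=-\beta\rho$, so that $g>0$ means attraction. The uniform states correspond to the real roots of
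\begin{equation}\label{cubic}
h(g)\equiv g\,[1+(\alpha-g)^2]=-\beta,\qquad c_0=[1+i(\alpha-g)]^{-1}.
\end{equation}
Setting $c=c_0(1+w)$ and $b=\alpha-2g$, we get
\begin{equation}\label{weq}
{\cal A}w\equiv(\Lambda+b)w-g\bar w=gN(w),\qquad N(w)=2|w|^2+w^2+|w|^2w .
\end{equation}
The operator ${\cal A}$ is linear over the reals. On the complex coefficient $\xi$ of $\cos({\bf p}\cdot{\bf r})$ its inverse acts as
\begin{equation}\label{inv}
{\cal A}^{-1}(p)\,\xi=\frac{(\bar\Lambda+b)\xi+g\bar\xi}{D(p)},\qquad D(p)=|\Lambda+b|^2-g^2 .
\end{equation}
By a solution we mean a bounded $w\in L^2(M)$ satisfying Eq.~(\ref{weq}), where $M$ is the plane, a cylinder, or a torus according to the number of periods. Such a $w$ belongs to $H^1(M)$.

We first determine which uniform states are stable, in the sense of having no growing normal mode. Add $i\partial_t\psi$ to the right side of Eq.~(\ref{nse}) and perturb $\psi$ by $c_0(u+\bar v)$, with $u,v\propto e^{i{\bf p}\cdot{\bf r}-i\omega t}$ and ${\rm Im}\,\omega>0$. Then $u\propto e^{-\kappa_-|z|}$ and $v\propto e^{-\kappa_+|z|}$, and the jump conditions give
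\begin{equation}\label{disp}
(\kappa_++b)(\kappa_-+b)=g^2,\qquad \kappa_\pm^2=p^2-1\pm\omega,\quad {\rm Re}\,\kappa_\pm>0 .
\end{equation}
Let $\nu=b-|g|$. If $\nu\ge0$, the left side exceeds $g^2$ in modulus. If $\nu<0$, take $\kappa$ on the circle $|\kappa+b|=|g|$, close to $-\nu$ and with ${\rm Im}\,\kappa>0$. Then $\kappa_+=\kappa$, $\kappa_-=\bar\kappa$ solve Eq.~(\ref{disp}) with $p^2=1+{\rm Re}\,\kappa^2$ and $\omega=i\,{\rm Im}\,\kappa^2$. Thus {\em a uniform state is stable if and only if $\nu\ge0$}.

At the tricritical points $\alpha=\pm\sqrt3$ and $g=\pm2/\sqrt3$, so $\nu=-\sqrt3$ or $-1/\sqrt3$. The background of the solitons of Ref.~\cite{bkb} is therefore unstable to modes with $p>1$, which a long-wave expansion omits. We call a state {\em strictly stable} if $\nu>0$. For attraction this means $0<g<\alpha/3$. Since $h$ increases on this interval, such a state exists, and is unique, precisely when
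\begin{equation}\label{range}
\alpha>0,\qquad 0<-\beta<\tfrac13\alpha+\tfrac4{27}\alpha^3 .
\end{equation}

We now develop a construction for $g>0$ and then apply it to (a) line solitons, (b) axisymmetric solitons, and (c) periodic patterns. Let $r$ be the distance from the origin of $M$. Assume that ${\cal A}$ is invertible and write its Green function, a real $2\times2$ matrix, as
\[
G({\bf r})=\frac1{2\pi r}+R({\bf r}).
\]
Let $K$ denote convolution with $1/2\pi r$ in the plane, and let $F(V)=|V|^2V$. The Poisson kernel $P_t=t/[2\pi(r^2+t^2)^{3/2}]$ has Fourier transform $e^{-tp}$, so $KP_t=1/(2\pi\sqrt{r^2+t^2})$. Hence for any complex $f\neq0$
\begin{equation}\label{core}
V=\frac{f}{\sqrt{r^2+\lambda^2}},\quad \lambda=g|f|^2,\qquad\mbox{satisfies}\qquad gF(V)=2\pi fP_\lambda,\quad V=K[gF(V)] .
\end{equation}
This core sustains itself with any width and phase. It should persist if the rest of the field vanishes at its center, that is, if $1+2\pi Rf\approx0$. The lemma makes this precise. Below, $\ln_+=\max(\ln,0)$, and $C$ denotes constants that are uniform along the sequence.

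\medskip\noindent{\bf Lemma.} {\em Consider a sequence of problems (\ref{weq}) with $g>0$, and complex numbers $f$ with $0<|f|\le1$. Put $\epsilon=g|f|$ and $\lambda=g|f|^2$. Suppose that all periods of $M$ exceed $4|f|$ and that

(i) $|f|\,|R({\bf r})|\le C[1+\ln_+(\lambda/r)]$ on $M$;

(ii) $2\pi R(\lambda{\bf s})(\zeta f)\to-\zeta$ for every ${\bf s}\ne0$ and $\zeta\in\mathbb C$;

(iii) $\epsilon\to0$ and $\epsilon\int_{r>\lambda}|G|^2\to0$.

\noindent Then all but finitely many of the problems have a continuous even solution $w$, vanishing at infinity if $M$ is not compact, such that
\begin{equation}\label{concl}
w=\frac{\zeta f}{\sqrt{r^2+|\zeta|^4\lambda^2}}+O(1),\qquad
\int_M gN(w)\cos({\bf p}\cdot{\bf r})\,d^2r=2\pi f\,[1+o(1)],
\end{equation}
with $\zeta\to1$, uniformly in ${\bf r}$ and in $p\le1$. If $M$ is the plane, $w$ is axisymmetric.}

\medskip\noindent{\em Proof.} Take $|f|$ as the unit of length, replacing $G({\bf r})$ by $|f|G(|f|{\bf r})$. The hypotheses are unchanged, but now $|f|=1$ and $g=\lambda=\epsilon$. We must solve $w=G*q$ with $q=\epsilon N(w)$. All functions are taken even, or radial if $M$ is the plane. For $\zeta=\zeta_1+i\zeta_2$ in the disk $|\zeta-1|\le1/2$, let $V$ be the core (\ref{core}) with $\zeta f$ in place of $f$. Then $|V|$ is comparable to $1/(r+\epsilon)$.

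{\em Step 1: response of the core.} On $L^\infty(\mathbb R^2)$ define $T\phi=K[\epsilon F'(V)\phi]$, where $F'(V)\phi=2|V|^2\phi+V^2\bar\phi$. A dilation and a phase rotation, both isometries, turn $T$ into $3KU^2$ on real parts and $KU^2$ on imaginary parts, where $U=(1+r^2)^{-1/2}$. The operator $KU^2$ is compact, since it maps the unit ball to an equicontinuous family bounded by $C\ln(2+r)/(1+r)$.

Under stereographic projection the chordal distance is $2U(r)U(r')|{\bf r}-{\bf r}'|$ and the area element is $4U^4d^2r$. Therefore $KU^2$ acts on $\phi/U$ as the single-layer potential of the unit sphere, whose eigenvalue on harmonics of degree $n$ is $1/(2n+1)$. If $T\phi=\phi$, the above decay makes $\phi/U$ square integrable on the sphere. Its real part then has degree one and its imaginary part degree zero. The even part of $\ker(1-T)$ is thus two-dimensional, and it is spanned by $Z_j=\partial V/\partial\zeta_j$, $j=1,2$.

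The operator $T$ is symmetric for the positive form $(\phi,\phi')={\rm Re}\int\bar\phi\,\epsilon F'(V)\phi'$. Let $\Pi$ be the orthogonal projection onto $Z_1,Z_2$. It is bounded on $L^\infty$ because $|V|^3$ is integrable, and $\Pi T=T\Pi=\Pi$. The operator $1-T+\Pi$ is injective and hence, by compactness, invertible. For bounded $H$ the function $\phi=(1-T+\Pi)^{-1}(T-\Pi)H$ has $\Pi\phi=0$, so
\begin{equation}\label{inner}
\phi=T(\phi+H)-\Pi H,\qquad \|\phi\|_\infty\le C\|H\|_\infty .
\end{equation}
By scaling, $C$ is independent of $\epsilon$ and $\zeta$.

{\em Step 2: the remaining field.} Let $I$ be the indicator of the disk $r<1$, and put
\begin{gather*}
S^2=\ln(1/\epsilon)+\int_{r>\epsilon}|G|^2,\qquad \eta=\epsilon S^2\to0,\\
\|\chi\|=\|\chi\|_\infty+S^{-1}\|\chi\|_2,\qquad
[q]=\|q\|_1+\epsilon^2\|q\|_\infty+\sup_{r>1/2}|q| .
\end{gather*}
The operator ${\cal E}q=G*q-IK(Iq)$ satisfies
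\begin{equation}\label{outer}
\|{\cal E}q\|\le C[q].
\end{equation}
Indeed, $\|R*q\|_\infty\le C[q]$ by (i). The kernel $1/2\pi r$ enters ${\cal E}q$ only when the source or the observation point is outside the unit disk. Sources within distance $1/2$ of the observation point then lie in $r>1/2$, and the others contribute at most $\|q\|_1/\pi$. This bounds the supremum. Splitting $G$ at $r=\epsilon$ and using Young's inequality gives $\|G*q\|_2\le S\|q\|_1+C\epsilon\|q\|_2\le CS[q]$. The same splitting bounds $\|IK(Iq)\|_2$.

We seek $w=I(V+\phi)+\chi$, where $\phi$ is given by Eq.~(\ref{inner}) with $H=I(1+\chi)$. In the disk $1+w=V+\phi+H$, and $N(w)=F(1+w)-1-2w-\bar w$. Accordingly we split $q=q_0+q_1+q_2$, where
\[
q_0=\epsilon IF(V),\qquad q_1=\epsilon IF'(V)(\phi+H),
\]
and we define $q_3=\epsilon(1-I)[F(V)+F'(V)\phi]$ on the plane. Equations (\ref{core}) and (\ref{inner}) give $K(q_0+q_1+q_3)=V+\phi+\Pi H$. Hence $w=G*q$ holds provided that
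\begin{equation}\label{system}
\chi={\cal E}q+IK(Iq_2-q_3),\qquad \Pi H=0 .
\end{equation}

Since $[q_0]\le C$, we have $\|{\cal E}q_0\|\le C_0$ for some constant $C_0$. On the ball $\|\chi\|\le C_0+1$,
\begin{align*}
&|q_1|\le C\epsilon(r+\epsilon)^{-2},\quad |q_2|\le C\epsilon(r+\epsilon)^{-1} &&(r<1),\\
&|q_2|\le C\epsilon|\chi|^2,\quad |q_3|\le C\epsilon r^{-2} &&(r\ge1).
\end{align*}
Integration gives
\[
[q_1]+[q_2]\le C\eta,\qquad \|IK(Iq_2-q_3)\|\le C\epsilon\ln(1/\epsilon)\le C\eta .
\]
The sources are polynomials in $\chi$, $\phi$ and their conjugates, and $\phi$ is affine in $\chi$. Their differences therefore obey the same integrated bounds with an extra factor $\|\chi-\chi'\|$. Outside the disk this follows from $|N(\chi)-N(\chi')|\le C(|\chi|+|\chi'|)|\chi-\chi'|$ and the Schwarz inequality.

The first equation in (\ref{system}) is thus a contraction for small $\eta$. Its solution satisfies $\|\chi-{\cal E}q_0\|\le C\eta$. It depends continuously on $\zeta$, because $V$, $T$, and $\Pi$ do.

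{\em Step 3: width and phase.} The condition $\Pi H=0$ means that
\[
\Gamma(\zeta)\equiv[(Z_1,H)+i(Z_2,H)]/2\pi=0 .
\]
The weights $\epsilon F'(V)Z_j=2\pi f\,\partial(\zeta P_{\epsilon|\zeta|^2})/\partial\zeta_j$ have integrals $2\pi f$ and $2\pi if$. Like $q_0$, they are bounded by $CP_\epsilon$, whose integral outside the unit disk is $O(\epsilon)$. Inside the disk $H=1+R*q_0+O(\eta)$. Consequently
\[
|f\Gamma(\zeta)-(1-\zeta)|\le C\eta+C\iint_{s,s'<1/\epsilon}\!P_1(s)P_1(s')\max_{|\xi|=1}\big|2\pi R(\epsilon{\bf s}-\epsilon{\bf s}')(\xi f)+\xi\big|\,d^2s\,d^2s' .
\]
By (i), (ii), and dominated convergence the right side tends to zero. So $\zeta\mapsto\zeta+f\Gamma(\zeta)=1+o(1)$ maps the disk $|\zeta-1|\le1/2$ continuously into itself. Brouwer's theorem gives a zero of $\Gamma$, with $\zeta\to1$.

This solves Eq.~(\ref{system}). Formulas (\ref{concl}) follow because $\phi$ and $\chi$ are bounded, $\|q-q_0\|_1\le C\eta$, and $\lambda\to0$ in the original units. Finally, $G\in L^1+L^2$ and $q\in L^2\cap L^\infty$, so $w$ is uniformly continuous. Being square integrable, it vanishes at infinity. \hfill$\square$

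\paragraph{Line solitons.}
For fixed $\alpha$ and $\beta$ the equation has no small parameter. One can be supplied by placing cores along the $y$ axis with a short period $\ell$. For $\ell<2\pi$ only the $y$-average of $w$ radiates, so the diffracted wave is cylindrical. We measure the angle $\theta$ from the normal, on either side of the layer. Cross sections are the flux of the diffracted wave $c_0e^{-|z|\Lambda}w$ divided by the incident flux density. The sign $\simeq$ means that the ratio tends to one.

\medskip\noindent{\bf Theorem 1.} {\em Let $(\alpha,\beta)$ be any point of the region (\ref{range}), and let $c_0$ be the strictly stable state. For every sufficiently small $\ell$, Eq.~(\ref{screen}) has a solution of period $\ell$ in $y$ that tends to $c_0$ as $|x|\to\infty$. As $\ell\to0$, $|c(0)|^2\simeq4\rho\ln^2\ell/(g\ell)^2$, and the cross section per unit length is}
\begin{equation}\label{wire}
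\frac{d\sigma}{d\theta}\simeq\frac{\pi\rho}{2\ln^2\ell}\;
\frac{\cos^2\theta\,[\cos^2\theta+(\alpha-g)^2]}{[\cos^2\theta+(\alpha-g)(\alpha-3g)]^2}.
\end{equation}

\noindent{\em Proof.} Let $M$ be the cylinder of circumference $\ell$. Here $D\ge b^2-g^2>0$, so ${\cal A}$ is invertible. For later use we also allow a fixed period $L$ in $x$, assuming in that case only $g>0$ and $D(2\pi j/L)\ne0$ for $j=0,1,\dots$. On the wave numbers that occur, Eq.~(\ref{inv}) gives
\[
{\cal A}^{-1}=(1+p^2)^{-1/2}+Q\,(1+p^2)^{-1}+O\big((1+p^2)^{-3/2}\big),\qquad Q\xi=g\bar\xi-b\xi .
\]
The last term has a kernel bounded by $C/\ell$, by absolute convergence. The first two have the planar kernels $e^{-r}/2\pi r$ and $QK_0(r)/2\pi$, where $K_0$ is the modified Bessel function. These must be summed over the images of the origin.

Let $r_n$ be the distance from a point of the central cell to $(0,n\ell)$, so that $r_n\ge(|n|-\frac12)\ell$. Comparison with integrals gives
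\begin{equation}\label{images}
\sum_{n\ne0}K_0(r_n)\le\frac C\ell,\qquad
\sum_{n\ne0}\frac{e^{-r_n}}{r_n}\le\frac C\ell\min\{\ln(1/\ell),K_0(|x|)\}.
\end{equation}
For $r\le\ell/2$ the second sum equals $2\sum_{n\ge1}e^{-n\ell}/n\ell+O(1/\ell)=(2/\ell)\ln(1/\ell)+O(1/\ell)$. On the torus the other columns of images add $O(1/\ell)$. Therefore $|R|\le C[\ell^{-1}\ln(1/\ell)+\ln_+(1/r)]$ everywhere, and
\[
R=\frac{\ln(1/\ell)}{\pi\ell}+O\big(\ell^{-1}+\ln(1/r)\big)\qquad(r\le\ell/2).
\]
Choose
\[
f=-\frac{\ell}{2\ln(1/\ell)} .
\]
Then $|f|/\ell\to0$ and $|f|\ln(1/\lambda)\to0$, which gives (i) and (ii).

For (iii), the kernel of ${\cal A}^{-1}-(1+p^2)^{-1/2}$ has squared $L^2$ norm $O(1/\ell)$ by Parseval's identity. So has the sum of the images of $e^{-r}/r$, by Eq.~(\ref{images}). The central term contributes $O(\ln(1/\lambda))$ on $r>\lambda$. Thus $\epsilon\int_{r>\lambda}|G|^2=O(1/\ln(1/\ell))$, and the lemma applies.

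By Eq.~(\ref{concl}), $|w(0)|\simeq1/g|f|$. The $y$-average of $w$ has the Fourier transform
\[
\hat w={\cal A}^{-1}(p)\frac{2\pi f[1+o(1)]}{\ell}\simeq-\frac{\pi}{\ln(1/\ell)}\,\frac{i\cos\theta+\alpha-g}{\cos^2\theta+(\alpha-g)(\alpha-3g)}
\]
at $p=|\sin\theta|$. Since $d\sigma/d\theta=\rho\cos^2\theta\,|\hat w|^2/2\pi$, this yields Eq.~(\ref{wire}). \hfill$\square$

\medskip
The cores are opposite in sign to the background and together cancel it on the line. The soliton therefore acts like a thin impenetrable wire, which explains the logarithm in Eq.~(\ref{wire}).

\paragraph{Axisymmetric solitons.}
An isolated core has no neighbors to cancel the background. This is done instead by its own radiation and by its reflection in the barrier.

\medskip\noindent{\bf Theorem 2.} {\em For each $0<\vartheta<1/3$ there is $\epsilon_0>0$ with the following property. If $\alpha>0$ and a uniform state has
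\begin{equation}\label{spotrange}
0<g\le\min\{\vartheta\alpha,\ \epsilon_0(1+\alpha)\},
\end{equation}
then Eq.~(\ref{screen}) has a nonuniform axisymmetric solution tending to this strictly stable state at infinity. In particular, such a soliton exists for every $\alpha>0$ and all sufficiently small $-\beta>0$. As ${\cal L}\equiv\ln[(1+\alpha)/g]\to\infty$, uniformly in $\alpha$, it has the form (\ref{concl}) with $f=1/(\alpha{\cal L}-i)$, and its total cross section is}
\begin{equation}\label{sigma}
\sigma\simeq4\pi\,\frac{1-\alpha\arctan(1/\alpha)}{(1+\alpha^2)(1+\alpha^2{\cal L}^2)} .
\end{equation}

\noindent{\em Proof.} It suffices to verify the hypotheses of the lemma along every sequence with $0<g\le\vartheta\alpha$ and ${\cal L}\to\infty$. If no $\epsilon_0$ existed, one such sequence would contradict the lemma.

Put $\mu=1+\alpha$ and $\gamma=\Lambda+b$. We have $\alpha/3\le b\le\alpha$, $g/b\le\vartheta/(1-2\vartheta)<1$, and $|\gamma|^2\ge|p^2-1|+b^2$. Hence $D\ge|\gamma|^2/C$, and
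\begin{equation}\label{split}
|{\cal A}^{-1}-\gamma^{-1}|\le\frac{2g}{D}\le\frac{Cg}{|\gamma|^2},\qquad
\int_0^{2\mu}\frac{p\,dp}{|\gamma|^2}\le\ln\Big(1+\frac{4\mu^2}{b^2}\Big)\le C{\cal L}.
\end{equation}
Use $|J_0(t)|\le\min(1,t^{-1/2})$ in the Hankel transform, and $|\gamma|\ge p/2$ for $p\ge2\mu$. It follows that the kernel of ${\cal A}^{-1}-\gamma^{-1}$ is at most $Cg[{\cal L}+\ln_+(1/\mu r)]$.

By Sommerfeld's identity $e^{-t\Lambda}/\Lambda$ has the kernel $e^{i\tau}/2\pi\tau$, where $\tau=\sqrt{r^2+t^2}$. Since $\gamma^{-1}=\Lambda^{-1}(1-b\int_0^\infty e^{-t\gamma}dt)$, the kernel of $\gamma^{-1}$ is
\[
\frac{e^{ir}}{2\pi r}-\frac{bJ(r)}{2\pi},\qquad J(r)=\int_0^\infty e^{-bt+i\tau}\,\frac{dt}{\tau}.
\]
For $\mu r\ge1$ we have $b|J|\le1/r\le\mu$. For $\mu r\le1$, the part $t<1/\mu$ of $J$ is $\ln(1/\mu r)+O(1)$, because $|e^{-bt+i\tau}-1|\le\mu\tau$. The rest is at most $\sqrt{\pi\mu/b}$, because there $1/\tau\le\sqrt{\mu/t}$. Altogether,
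\begin{align}
|R|&\le C[\mu+g{\cal L}+\alpha\ln_+(1/\mu r)],\label{R1}\\
2\pi R&=i-\alpha\ln(1/\mu r)+O\big(r+\sqrt{\alpha\mu}+g{\cal L}+g\ln(1/\mu r)\big)\qquad(\mu r\le1).\label{R2}
\end{align}

For $f=1/(\alpha{\cal L}-i)$ and large ${\cal L}$ we have $\alpha|f|\le1/{\cal L}$ and $1/{\cal L}\le\mu|f|\le\sqrt2$. These imply
\[
\epsilon\le\sqrt2\,e^{-{\cal L}},\qquad \ln(1/\mu\lambda)={\cal L}+O(\ln{\cal L}),\qquad |f|\sqrt{\alpha\mu}\to0 .
\]
Now (i) follows from Eq.~(\ref{R1}) and (ii) from Eq.~(\ref{R2}).

For (iii), the Fourier transform of $G-e^{-\mu r}/2\pi r$ is ${\cal A}^{-1}-(p^2+\mu^2)^{-1/2}$. It is $O(1/|\gamma|+1/\mu)$ for $p\le2\mu$ and $O(\mu/p^2)$ beyond, so its squared norm is $O({\cal L})$ by Eq.~(\ref{split}). The squared norm of $e^{-\mu r}/r$ on $r>\lambda$ is also $O({\cal L})$. Since $\epsilon{\cal L}\to0$, the lemma applies.

Finally, $d\sigma/d\Omega=\rho\cos^2\theta\,|\hat w(\sin\theta)|^2/4\pi^2$ and $\rho\simeq1/(1+\alpha^2)$. Equations (\ref{concl}) and (\ref{split}) give
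\begin{equation}\label{dsigma}
\frac{d\sigma}{d\Omega}\simeq\frac{\cos^2\theta}{(\alpha^2+\cos^2\theta)(1+\alpha^2)(1+\alpha^2{\cal L}^2)} .
\end{equation}
The ratio of the two sides is bounded, and it tends to one uniformly on $\cos\theta\ge t$ for any fixed $t>0$. The right side increases with $\cos\theta$, so the remaining directions carry at most a fraction $t$ of its integral. Integration over both hemispheres gives Eq.~(\ref{sigma}). \hfill$\square$

\medskip
At fixed $\alpha$ the cross section falls only as $1/\ln^2|\beta|$ when the incident wave is turned down. If instead $\alpha\to0$ with $g=\alpha/4$, both coupling constants vanish and the uniform layer becomes transparent. Yet $f\to i$, and the cross section tends to the $s$-wave unitarity limit, $4\pi/k^2$ in physical units.

\paragraph{Periodic patterns.}
Periodic patterns need no stable background, so wells and repulsive layers can be treated too. For $\alpha<0$ define
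\[
\beta_1=\max_{\alpha\le g\le0}|h(g)|,\qquad \beta_2=|h(4\alpha/3)|=\tfrac43|\alpha|+\tfrac4{27}|\alpha|^3 .
\]
Since $\beta_2=|h(\alpha)|+|h(\alpha/3)|$, we have $\beta_2\le\beta_1+|\alpha|\le2\beta_1$.

\medskip\noindent{\bf Theorem 3.} {\em (1) Let $\beta<0$ with $\alpha$ arbitrary, or let $\alpha<0$ and $0<\beta<\beta_1$. Then for all but countably many $\theta\in(0,\pi/2)$, Eq.~(\ref{screen}) has a doubly periodic solution that emits a nonzero plane wave at the angle $\theta$.

(2) Let $\beta>0$ and $\alpha\ge0$, or let $\alpha<0$ and $\beta\ge\beta_2$. Then the uniform state is unique, and there is no other solution on the plane, a cylinder, or a torus.}

\medskip\noindent{\em Proof.} (1) Choose a root $g_0$ of Eq.~(\ref{cubic}) at which $h+\beta$ changes sign. For $0<\beta<\beta_1$ it can be taken in $(\alpha,0)$, and then $\nu=\alpha-g_0<0$.

Suppose first that $\nu\ge0$, so that $g_0>0$. Then $D(p)>0$ for $p\ne1$. If $1/\sin\theta$ is not an integer, the proof of Theorem 1 applies with $L=2\pi/\sin\theta$. The Fourier coefficient at ${\bf p}=(\sin\theta,0)$ is nonzero by Eq.~(\ref{concl}).

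If $\nu<0$, we use bifurcation from a simple eigenvalue \cite{cr}, with a period as the parameter. For $p>1$, ${\cal A}(p)$ multiplies real and imaginary parts by $\Lambda+b-g$ and $\Lambda+b+g$. At $g=g_0$ it is invertible for $p>p_*=\sqrt{1+\nu^2}$. At $p_*$ its kernel is spanned by $\xi_*=1$ if $g_0>0$ and by $\xi_*=i$ if $g_0<0$. Put $p_1=\frac12\sin\theta$ and consider
\[
w=\sum_{j,n\ge0}w_{jn}\cos jX\cos nY,\qquad X=p_1x,\quad Y=p_2y,\quad w_{00}=0 .
\]
When $p_2^2=p_*^2-p_1^2$, the mode $(j,n)$ has $p^2=(j^2-n^2)p_1^2+n^2p_*^2$. For $j=n\ge2$ this gives $p>p_*$. For $j\ne n$, $p$ differs from $1$ and from the finitely many zeros of $D$, unless $p_1$ lies in a countable set, which we exclude. Then ${\cal A}:H^2\to H^1$ depends smoothly on $p_2$, and its kernel is spanned by $\varphi=\xi_*\cos X\cos Y$.

Leave $g$ free for the moment, and solve the nonzero harmonics of Eq.~(\ref{weq}),
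\[
{\cal A}w=g\,[N(w)-\langle N(w)\rangle],
\]
where $\langle\cdot\rangle$ is the cell average. Substitute $w=s(\varphi+v)$ with $v\perp\varphi$ and divide by $s$. At $s=0$, $v=0$, $g=g_0$ the derivative with respect to $(v,p_2)$ is an isomorphism. Indeed, the range of ${\cal A}$ is $\varphi^\perp$, and $(\partial{\cal A}/\partial p_2)\varphi$ is a nonzero real multiple of $\varphi$. The implicit function theorem gives $v$ and $p_2$ as continuous functions of $(s,g)$ near $(0,g_0)$.

Now $c=c_1(1+w)$ solves Eq.~(\ref{screen}) if $-\beta|c_1|^2=g$ and $c_1[\alpha-i-g(1+\langle N\rangle)]=-i$. Such a constant $c_1$ exists when
\[
g\,|\alpha-i-g(1+\langle N\rangle)|^2=-\beta .
\]
The left side is $h(g)+O(s^2)$. Because $h+\beta$ changes sign, there is a root $g(s)\to g_0$ for all small $s$. For small $s\neq0$ the harmonic with $p=2p_1=\sin\theta$ is
\[
w_{20}=\tfrac14\,g s^2{\cal A}^{-1}(2p_1)\,[2+\xi_*^2+o(1)]\ne0 .
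\]

(2) Under either hypothesis Eq.~(\ref{cubic}) has a root $g<0$ with $\alpha+\frac34|g|\ge0$. Multiply Eq.~(\ref{weq}) by $\bar w$, integrate over $M$, and take the real part:
\[
{\rm Re}\!\int\bar w\Lambda w+\big(\alpha+\tfrac34|g|\big)\!\int|w|^2
+|g|\!\int\!\Big[\tfrac14({\rm Im}\,w)^2+\big(|w|^2+\tfrac32{\rm Re}\,w\big)^2\Big]=0 .
\]
Every term is nonnegative, so $w$ takes only the values $0$ and $-3/2$. As $w\in H^1$, it is constant. The constant $-3/2$ violates the imaginary part of Eq.~(\ref{weq}), so $w=0$. On a torus this shows in particular that there is no second uniform state, and hence no other background to consider. \hfill$\square$

\medskip
In conclusion, stationary self-induced diffraction on a nonlinear $\delta$-layer requires neither bistability nor a minimum intensity. An attractive layer has diffracting states for all parameters, and line solitons wherever it has a strictly stable uniform state. A weakly illuminated attractive barrier also has a fully localized soliton. A repulsive well loses its patterns between $\beta_1$ and $\beta_2$, two values whose ratio tends to one for deep wells.

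These are existence results, and we do not claim that the patterns themselves are dynamically stable. The interval $\beta_1\le\beta<\beta_2$ remains open, as does the existence of axisymmetric solitons outside the range (\ref{spotrange}). In a real structure the core width $\lambda/k$ must exceed the thickness of the layer, which limits how far the weak-wave regime can be followed.

\begin{thebibliography}{99}
\bibitem{cross} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. {\bf 65}, 851 (1993).
\bibitem{bkb} O. M. Bulashenko, V. A. Kochelap, and L. L. Bonilla, Phys. Rev. B {\bf 54}, 1537 (1996); arXiv:cond-mat/9604164.
\bibitem{malomed} B. A. Malomed and M. Ya. Azbel, Phys. Rev. B {\bf 47}, 10402 (1993).
\bibitem{cew} H. Chen, G. Ev\'equoz, and T. Weth, arXiv:1911.09557.
\bibitem{shestopalov} Y. Shestopalov and V. Yatsyk, arXiv:0910.2095.
\bibitem{ammari} H. Ammari and Y. Gao, arXiv:2606.31256.
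\bibitem{ey} G. Ev\'equoz and T. Yesil, arXiv:1707.00959.
\bibitem{chen} X. Chen and J. Huang, arXiv:2610.32180.
\bibitem{escobar} J. F. Escobar, Indiana Univ. Math. J. {\bf 37}, 687 (1988); see also E. H. Lieb, Ann. Math. {\bf 118}, 349 (1983).
\bibitem{dps} J. D\'avila, M. del Pino, and Y. Sire, Proc. Amer. Math. Soc. {\bf 141}, 3865 (2013). The stereographic argument in Step 1 follows this work.
\bibitem{rey} O. Rey, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 9}, 201 (1992); G. Tarantello, {\em ibid.} {\bf 9}, 281 (1992).
\bibitem{dls} J. D\'avila, L. L\'opez R\'{\i}os, and Y. Sire, arXiv:1410.5461.
\bibitem{wy} J. Wei and S. Yan, J. Funct. Anal. {\bf 258}, 3048 (2010).
\bibitem{dmpp} M. del Pino, M. Musso, F. Pacard, and A. Pistoia, J. Differential Equations {\bf 251}, 2568 (2011).
\bibitem{foldy} L. L. Foldy, Phys. Rev. {\bf 67}, 107 (1945).
\bibitem{cr} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).
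\end{thebibliography}

\end{document}
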